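# Harmonic Selection of Patterns in Coupled Multi-Stable Nonlinear Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synchronized states of coupled oscillators are often probed by perturbing a single spatial mode. Simulations of driven-damped Helmholtz-Duffing rings show that the pattern that emerges need not have the perturbed wavelength. Here, we prove a law that determines this pattern for any stable harmonic or subharmonic response and any number of oscillators. Let $\sigma_j$ be the Floquet growth rate of the $j$th spatial harmonic of a perturbation of size $\varepsilon$. For almost every perturbation and all but finitely many coupling strengths, the ring loses synchrony if and only if $\Gamma=\max_j\sigma_j/j$ is positive. It does so after a time $\Gamma^{-1}\ln(1/\varepsilon)+O(1)$, and the pattern that emerges belongs to the maximizing harmonic, which need not be the fastest-growing one. The main step is to show that the nonlinear seeding of a harmonic cannot cancel identically at any order.

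## I. Introduction

Patterns in driven lattices commonly arise when a uniform oscillation becomes unstable to spatial modulations [1,2]. For identical oscillators, the linear problem separates into modes, and a single function of the mode eigenvalue decides stability [3]. In a multi-stable system, each coexisting oscillation has its own such function.

Bel, Alexandrov, Bishop, and Rasmussen [4] computed the Floquet stability of the harmonic ($1T$) and subharmonic ($2T$) states of a Helmholtz-Duffing ring. They then simulated single-mode perturbations and found that the outcome is not fixed by the perturbed wavelength alone. A linearly stable mode can destroy synchrony through its harmonics. They expected that, in a large ring with an unstable mode, any perturbation would do so. Destabilization through combination modes had also been observed in conservative lattices [5,6].

Rigorous results on nonlinear instability address a different situation. They start from suitably chosen unstable modes [7], or require the initial perturbation to have a component in the unstable spectrum [8,9]. In particular, Guo and Hwang [8] proved that the fastest-growing modes dominate early Turing patterns when these modes are present initially. A single-mode perturbation usually contains none of them. An unstable harmonic must then be created by the nonlinearity. Its amplitude is a sum of many terms of varying sign, and symmetry does not prevent this sum from vanishing.

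Here we prove that the sum is generically nonzero, at every order. This gives a necessary and sufficient condition for escape from synchrony, the escape time, and the trajectory followed up to finite amplitude. It also corrects the expectation of Ref. [4] and proves the corrected statement.

## II. Floquet analysis of a single mode and its harmonics

We consider a ring of $N$ oscillators,

$$
\ddot y_n+\gamma\dot y_n+y_n+by_n^2+y_n^3=f\cos\omega_0t+c\,\Delta y_n ,\tag{1}
$$

where $\Delta y_n=y_{n+1}+y_{n-1}-2y_n$, $\gamma>0$, $f\ne0$, and $c>0$. The usual energy estimate shows that solutions exist for all times.

Let $\bar y(t)$ be any periodic response of a single oscillator whose two Floquet multipliers lie inside the unit circle. Its period $T$ may be any multiple of $2\pi/\omega_0$. The function $\bar y$ is analytic and nonconstant. The deviation $u_n=y_n-\bar y$ obeys

$$
\ddot u_n+\gamma\dot u_n+a(t)u_n-c\,\Delta u_n=-q(t)u_n^2-u_n^3,\tag{2}
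$$

with $a=1+2b\bar y+3\bar y^2$ and $q=b+3\bar y\not\equiv0$. We write $\|u\|=\max_n(|u_n|+|\dot u_n|)$.

Each linearized mode satisfies a damped Hill equation,

$$
\ddot\zeta+\gamma\dot\zeta+[a(t)+\lambda]\zeta=0 .\tag{3}
$$

Its monodromy matrix $B(\lambda)$ over $[t_0,t_0+T]$ is entire in $\lambda$ and has determinant $e^{-\gamma T}$. Let $e^{\sigma(\lambda)T}$ be its spectral radius. By assumption, $\sigma(0)<0$. We need the following standard facts.

**Lemma 1.** The moduli of both multipliers tend to $e^{-\gamma T/2}$ as $\lambda\to+\infty$, and the multipliers are non-real on some interval of positive $\lambda$. The set $\{\lambda\ge0:\sigma(\lambda)\ge0\}$ is bounded and contains only finitely many zeros of $\sigma$. On this set, the multipliers are real and have distinct moduli.

*Proof.* Put $\zeta=e^{-\gamma t/2}\eta$. In the variables $(\sqrt\lambda\,\eta,\dot\eta)$, the monodromy is a rotation by $\sqrt\lambda\,T$ plus $O(\lambda^{-1/2})$. The multipliers are therefore $e^{-\gamma T/2}[e^{\pm i\sqrt\lambda T}+o(1)]$, which gives the first sentence and the boundedness.

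Multipliers of equal modulus have modulus $e^{-\gamma T/2}<1$, which gives the last sentence. Thus $\sigma=0$ requires $\operatorname{tr}B=\pm(1+e^{-\gamma T})$. These analytic equations fail at $\lambda=0$, so they have finitely many solutions in a bounded set. ∎

Windows of $\lambda$ with $\sigma>0$ were found numerically in Ref. [4]. They also arise from the principal Mathieu resonance near $\lambda=\omega_0^2/4-1$ when $b\neq0$, $\omega_0>2$, and $\gamma\ll|f|\ll1$.

We perturb the synchronized state at time $t_0$ by a kick of wavenumber $k_p\not\equiv0\pmod N$:

$$
(u_n,\dot u_n)(t_0)=\varepsilon\,(\alpha,\beta)\cos\theta n,\qquad \theta=2\pi k_p/N,\qquad\varepsilon>0 .\tag{4}
$$

Set $N'=N/\gcd(k_p,N)$ and $M=\lfloor N'/2\rfloor$. The solution remains in the space $\mathcal V$ of even, $N'$-periodic sequences. Such symmetry-invariant families are known as bushes of modes [10]. An orthogonal basis of $\mathcal V$ is

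$$
e_0=1,\qquad e_j=2^{1-j}\cos j\theta n\quad(1\le j\le M).
$$

These are eigenvectors of $-\Delta$ with eigenvalues $\ell_j=4\sin^2(j\theta/2)$, and $\ell_j>0$ for $j\ge1$. We define

$$
B_j=B(c\ell_j),\qquad\sigma_j=\sigma(c\ell_j),\qquad \Gamma=\max_{1\le j\le M}\frac{\sigma_j}{j}.\tag{5}
$$

**Lemma 2.** For all but finitely many $c>0$, no $\sigma_j$ vanishes, and the positive values among the $\sigma_j/j$ are distinct.

*Proof.* The first claim follows from Lemma 1. If $\sigma_i/i=\sigma_j/j>0$ with $i\ne j$, then $c$ lies in a bounded set and

$$
\det\big(B_i^{2j}\otimes I-I\otimes B_j^{2i}\big)=0 .
$$

This determinant is entire in $c$. It is nonzero for large $c$, because the eigenvalues of the two powers have moduli tending to $e^{-j\gamma T}$ and $e^{-i\gamma T}$. ∎

## III. Dynamics beyond the linear stage: Selected patterns

### A. The selection law

We first specify which kicks are generic. This involves only one oscillator. Let

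$$
\mathcal L=\partial_t+v\,\partial_u-(au+\gamma v)\partial_v,\qquad \mathcal X=\mathcal L-(qu^2+u^3)\partial_v ,
$$

so that $\mathcal X$ is the derivative along the uncoupled Eq. (2). Let $\rho_0$ be a multiplier of $B(0)$ of largest modulus. Then

$$
e^{-\gamma T/2}\le|\rho_0|<1.\tag{6}
$$

We seek a formal series $\phi=\sum_{j\ge1}\phi_j(t,u,v)$, with $\phi_j$ a homogeneous polynomial of degree $j$ in $(u,v)$, such that

$$
\mathcal X\phi=0,\qquad \phi(t+T,\cdot)=\rho_0^{-1}\phi(t,\cdot).
$$

Order by order, with $\phi_0=\phi_{-1}=0$, this reads

$$
\mathcal L\phi_j=qu^2\partial_v\phi_{j-1}+u^3\partial_v\phi_{j-2}.\tag{7}
$$

Fix a nonzero adjoint Floquet solution $\phi_1$ with multiplier $\rho_0^{-1}$. For $j\ge2$, Eq. (7) is a linear periodic ODE for the coefficients of $\phi_j$. Its homogeneous multipliers have modulus at least $|\rho_0|^{-j}>|\rho_0|^{-1}$. Hence $\phi_j$ exists, is unique, and is analytic in $t$. The series is the Taylor expansion of the slow Koopman eigenfunction, or isostable coordinate [11,12].

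We call the kick *generic* if $\phi_j(t_0,\alpha,\beta)\ne0$ for all $j\ge1$. This condition does not involve $N$, $k_p$, or $c$.

Next, call an angle $\vartheta=2\pi k/N$ *dominant* if, for $\theta=\vartheta$, the maximum in Eq. (5) is positive and is attained only at $j=1$. Let $\sigma_*$ be the growth rate of this mode. Let $\chi$ be a real growing solution of its Hill equation, with $\chi(t+T)=\rho\chi(t)$.

We show below that, for each real $A$, Eq. (2) has exactly one solution $U^A=\sum_{r\ge0}U_r(t)\cos r\vartheta n$, summed over the distinct harmonics, such that as $t\to-\infty$

$$
(U_r,\dot U_r)=O\big(e^{\max(r,1)\sigma_*t}\big),\qquad (U_1,\dot U_1)=A(\chi,\dot\chi)+o(e^{\sigma_*t}).
$$

We call $U^A$ the *pure pattern* of angle $\vartheta$.

**Theorem 1.** Almost every $(t_0,\alpha,\beta)$ is generic. Fix a generic kick, $N$, and $k_p$. For all but finitely many $c>0$, one of the following holds as $\varepsilon\to0$.

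(i) $\Gamma<0$, and $u$ decays to zero exponentially.

(ii) $\Gamma>0$, the maximum in Eq. (5) is attained at a single $j=m$, and the angle $m\theta$ is dominant. For every sufficiently small fixed $\eta>0$, the first time at which $\|u\|=\eta$ is

$$
\tau_\varepsilon=\Gamma^{-1}\ln(1/\varepsilon)+O(1).\tag{8}
$$

Moreover, there are constants $D\ne0$ and $\nu>0$ such that, for every fixed $t'>0$,

$$
\sup_{t_0\le t\le\tau_\varepsilon+t'}\big\|u(t)-U^{D\varepsilon^m}(t)\big\|=O(\varepsilon^\nu),\tag{9}
$$

where $U^A$ is the pure pattern of angle $m\theta$.

Since $t'$ is arbitrary, Eq. (9) extends into the fully nonlinear stage.

In case (i), all modes in $\mathcal V$ are linearly stable, so the conclusion is the principle of linearized stability. By Lemma 2, it remains to treat $\Gamma>0$ with a unique maximizer $m$. Section III B proves (ii) provided that $D\ne0$. Sections III C and III D prove the genericity claim and that $D\neq0$.

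### B. Growth of the harmonics

Write $u=\sum_j\xi_je_j$ and $x_j=(\xi_j,\dot\xi_j)$. Give $x_j$ the weight $d_j=\max(j,1)$.

The product $e_ie_l$ involves only harmonics of index at most $i+l$. When $i+l\le M$, the coefficient of $e_{i+l}$ is one. Therefore, every nonlinear monomial in the equation for $x_j$ has weight at least $d_j$. Keeping only those of weight exactly $d_j$ gives the triangular cascade

$$
\ddot\xi_j+\gamma\dot\xi_j+(a+c\ell_j)\xi_j=-q\sum_{i+l=j}\xi_i\xi_l-\sum_{i+l+r=j}\xi_i\xi_l\xi_r ,\tag{10}
$$

where all summation indices are positive. This type of truncation goes back to Moore's analysis of vortex sheets [13].

To control the omitted terms, put

$$
\delta(t)=\varepsilon e^{\Gamma(t-t_0)},\qquad x_j=\delta^{d_j}X_j .
$$

The exact equations become

$$
\dot X=F(t,X)+\delta\,G(t,X,\delta).\tag{11}
$$

Here $F$ and $G$ are $T$-periodic in $t$ and polynomial in their other arguments. The field $F$ is that of the cascade, with $d_j\Gamma$ subtracted from the $j$th linear block. Initially, $X_1=(\alpha,\beta)$ and all other blocks vanish.

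For $j\ne m$, the propagator of the $j$th linear block decays exponentially, because $\sigma_j<d_j\Gamma$. The $m$th block has one multiplier $\pm1$ and one inside the unit circle. Its propagator is bounded forward in time, and it has the nowhere-vanishing $2T$-periodic solution $\psi=e^{-m\Gamma t}(\chi,\dot\chi)$. Here $\chi$ is the growing Floquet solution of harmonic $m$.

*Step 1: the truncated system.* Let $X^0$ solve $\dot X=F(t,X)$ with the above initial data. It does not depend on $\varepsilon$. We solve for its blocks in increasing order.

- For $j<m$, the block $X_j^0$ decays exponentially.
- The forcing of block $m$ therefore decays exponentially, so $X^0_m-D'\psi$ decays exponentially for some real $D'$.
- For $j>m$, the block $X_j^0$ converges exponentially to the unique $2T$-periodic solution of its limiting equation.

Thus, for some $\kappa>0$,

$$
X^0(t)=P(t)+O\big(e^{-\kappa(t-t_0)}\big),\tag{12}
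$$

where $P$ is a $2T$-periodic solution of the truncated system with $P_j=0$ for $j<m$ and $P_m=D'\psi$. Such a solution $P$ exists for any prescribed value of $D'$.

*Step 2: the omitted terms.* Let $X^*$ be either $X^0$ on $[t_0,\infty)$ or $P$ on $\mathbb R$. The Jacobian $\partial_XF(t,X^*)$ is block triangular, with the above diagonal blocks and bounded off-diagonal blocks. Its propagator $\Psi(t,s)$ is bounded for $t\ge s$. Indeed, the components below $m$ decay exponentially, component $m$ then has integrable forcing, and the components above $m$ have bounded forcing and decaying propagators.

For $X=X^*+Y$, consider

$$
Y(t)=\int_{t_*}^t\Psi(t,s)\big[F(X^*+Y)-F(X^*)-\partial_XF(X^*)Y+\delta G\big]\,ds ,
$$

with $t_*=t_0$ or $t_*=-\infty$, respectively. The bracket is $O(|Y|^2+\delta)$, and its Lipschitz constant in $Y$ is $O(|Y|+\delta)$. Also, $\int_{-\infty}^t\delta^i\,ds=\delta(t)^i/(i\Gamma)$.

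Use the norm $\sup|Y|/\delta$ on the time interval where $\delta\le\delta_0$. The integral operator is a contraction on a ball of any sufficiently large radius, provided that $\delta_0<1$ is small enough. These choices do not depend on $\varepsilon$. We obtain the kicked solution $X$ and a second exact solution $\tilde X$, with

$$
X=X^0+O(\delta),\qquad \tilde X=P+O(\delta)\qquad(\delta\le\delta_0).\tag{13}
$$

In the original variables, the second solution satisfies, as $t\to-\infty$,

$$
x_j=O(e^{d_j\Gamma t}),\qquad x_m=2^{m-1}A(\chi,\dot\chi)+o(e^{m\Gamma t}),\tag{14}
$$

with $A=D\varepsilon^m$ and $D=2^{1-m}e^{-m\Gamma t_0}D'$. Varying $D'$ gives a solution of this kind for every real $A$.

*Step 3: identification with the pure pattern.* Conditions (14) determine a solution in $\mathcal V$ uniquely. They state that its rescaled form $X$ is bounded near $t=-\infty$ and that $X_m-P_m\to0$ there, for the corresponding $P$.

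By induction on $j$, the difference $X_j-P_j$ solves the linear equation of block $j$ with forcing $O(\delta)$. It is bounded, and it tends to zero at $-\infty$ if $j=m$. Hence it equals its Duhamel integral from $-\infty$ and is $O(\delta)$. Uniqueness now follows from the contraction in Step 2. Taking $m=1$ proves the existence and uniqueness of pure patterns.

For general $m$, the $r$th harmonic of $m\theta$ is the $j$th harmonic of $\theta$ for some $j\le rm$. Distinct harmonics have distinct $j$. For $r\ge2$, we thus have $j\ne0,m$ and

$$
\sigma_j<j\Gamma\le r\sigma_m .
$$

Hence $m\theta$ is dominant. Since $d_j\le m\max(r,1)$, its pure pattern satisfies Eq. (14). Therefore $\tilde X$ represents $U^{D\varepsilon^m}$.

*Step 4: comparison.* By Eqs. (12) and (13), the difference $Z=X-\tilde X$ solves a linear equation whose matrix is

$$
\partial_XF(t,P)+O\big(\delta+e^{-\kappa(t-t_0)}\big).
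$$

The integral of the error term, from $t_0$ until $\delta=\delta_0$, is bounded independently of $\varepsilon$. Choose $t_1$ with $\delta(t_1)=\varepsilon^{1/2}$. Then $Z(t_1)=O(\varepsilon^\nu)$, where $\nu=\min\{1/2,\kappa/(2\Gamma)\}$. The boundedness of $\Psi$ and Gronwall's inequality preserve this estimate until $\delta=\delta_0$.

Before $t_1$, both unscaled solutions are $O(\varepsilon^{1/2})$. At $\delta=\delta_0$, both lie in a bounded set independent of $\varepsilon$. Continuous dependence for the periodic Eq. (2) then extends the estimate over any further fixed time.

Finally, $\|u\|\le C\delta$ while $\delta\le\delta_0$. At the time when $\delta$ equals a small fixed $\delta_1$,

$$
|x_m|\ge\delta_1^m\big(|D'|\min|\psi|-C\delta_1-o(1)\big).
$$

If $D\neq0$, this is bounded below by a positive constant. For small $\eta$, the time $\tau_\varepsilon$ thus lies between the times at which $\delta=\eta/C$ and $\delta=\delta_1$. This proves Eqs. (8) and (9).

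### C. No order is missing for a single oscillator

**Theorem 2.** For every $m\ge1$, the polynomial $\phi_m(t,u,v)$ is not identically zero.

Each $\phi_m$ is analytic, so its zero set then has measure zero. This proves that almost every kick is generic.

*Proof.* Suppose that $\phi_m\equiv0$ with $m\ge2$, and put $J=\phi_1+\dots+\phi_{m-1}\not\equiv0$. Equation (7) gives

$$
\mathcal XJ=-u^3\partial_v\phi_{m-1}.\tag{15}
$$

Thus $J$ has no monomial of degree at least $m$, and $\mathcal XJ$ has only monomials of degree $m+1$.

Assign to $u^iv^l$ the *height* $i+2l$. The three parts of $\mathcal X$,

$$
\mathcal X_+=v\partial_u-u^3\partial_v,\qquad \mathcal X_0=\partial_t-\gamma v\partial_v-qu^2\partial_v,\qquad\mathcal X_-=-au\partial_v ,
$$

change the height by $+1$, $0$, and $-1$, respectively. Let $J_{\rm top}$ be the part of $J$ of greatest height $h$, and let $J'$ be the part of height $h-1$. The parts of $\mathcal XJ$ of heights $h+1$ and $h$ are

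$$
\mathcal X_+J_{\rm top}\qquad\text{and}\qquad\mathcal X_+J'+\mathcal X_0J_{\rm top}.
$$

We have

$$
\mathcal X_+(u^iv^l)=i\,u^{i-1}v^{l+1}-l\,u^{i+3}v^{l-1}.
$$

Among the terms of $J_{\rm top}$ with a given parity of $l$, take the one with the largest $l$. If $i>0$, it produces an uncancelled monomial $u^{i-1}v^{l+1}$ of degree below $m$, contrary to Eq. (15). Hence $i=0$. It follows that $h=2p$ for some $p\geq1$, that only one parity occurs, and that

$$
J_{\rm top}=\sum_{r=0}^Rg_r(t)\,u^{4r}v^{p-2r},\qquad g_0,g_R\not\equiv0,
$$

with $2R\le p$ and $p+2R\le m-1$.

For $r<R$, the monomial $u^{4r+3}v^{p-2r-1}$ has degree below $m$. Its coefficient in $\mathcal XJ$ vanishes, so $4(r+1)g_{r+1}=(p-2r)g_r$. Consequently,

$$
g_r=2^{-r}\binom{p/2}{r}g_0\qquad(0\le r\le R),\tag{16}
$$

and each $g_r$ is a positive multiple of $g_0$. There are two cases.

*Case 1: $p>2R$.* The term $-(p-2R)g_Ru^{4R+3}v^{p-2R-1}$ survives in $\mathcal XJ$. Its degree must be $m+1$, so $p+2R=m-1$.

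Let $h_r$ be the coefficient of $u^{4r-1}v^{p-2r}$ in $J'$, with $h_r=0$ if an exponent is negative. For $0\le r\le R$, the monomial $u^{4r+2}v^{p-2r-1}$ has height $h$ and degree at most $m$. Setting its coefficient in $\mathcal XJ$ to zero gives

$$
(4r+3)h_{r+1}=(p-2r)(h_r+qg_r),\qquad h_0=0 .
$$

By Eq. (16), $h_{R+1}$ is a positive multiple of $qg_0$. However, $h_{R+1}$ multiplies a monomial that either has degree $p+2R+1=m$ or has a negative exponent. Hence $h_{R+1}=0$. This is impossible, because $q$ and $g_0$ are analytic and not identically zero.

*Case 2: $p=2R$.* Now $R\ge1$, and Eq. (16) gives $J_{\rm top}=g_0E^R$ with $E=v^2+u^4/2$. Since $h=4R\le m-1$, the entire part of $\mathcal XJ$ of height $h$ vanishes:

$$
\mathcal X_+J'+\dot g_0E^R-2Rg_0E^{R-1}(\gamma v^2+qu^2v)=0 .
$$

Keep $t$ fixed and average over the closed orbit $E=1$ of the vector field $\mathcal X_+$. Every expression of the form $\mathcal X_+(\cdot)$ has zero average. Applying this to $u^3$ and $uv$ gives $\langle u^2v\rangle=0$ and $\langle v^2\rangle=\langle u^4\rangle=2/3$. Therefore,

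$$
\dot g_0=\tfrac43\gamma R\,g_0 .
$$

Since $g_0(t+T)=\rho_0^{-1}g_0(t)$, we obtain $|\rho_0|=e^{-4\gamma RT/3}<e^{-\gamma T/2}$. This contradicts Eq. (6). ∎

### D. The selected harmonic is seeded

We now transfer Theorem 2 from zero coupling to the couplings at which instability occurs. The amplitude $D$ is not defined at $c=0$, so we replace it by an entire function of $c$.

**Lemma 3.** Let $1\le m\le M$ and $\phi_m(t_0,\alpha,\beta)\ne0$. There is an entire function $W_m\not\equiv0$ with the following property. If $\Gamma>0$ is attained only at $m$ and $D=0$, then $W_m(c)=0$.

*Proof.* Let $\mathcal T_c$ be the map from $t_0$ to $t_0+T$ for the cascade (10), restricted to $1\le j\le m$. By variation of constants, its $j$th block is $B_jx_j$ plus a polynomial of weight $j$ in $x_1,\dots,x_{j-1}$. Its coefficients are entire in $c$ and real for real $c$.

Let $\mathcal W$ be the finite-dimensional space of polynomials in $x_1,\dots,x_{m-1}$ that are homogeneous of weight $m$. Composition with $\mathcal T_c$ is a linear operator on $\mathcal W$. Let $Q_c$ be its characteristic polynomial, with $Q_c=1$ if $m=1$.

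Consider the orbit

$$
x^{(i)}=\mathcal T_c^{\,i}\big((\alpha,\beta),0,\dots,0\big),
$$

and let $s_i\in\mathbb C^2$ be its $m$th block. Let $S$ denote the shift $i\mapsto i+1$. By the Cayley-Hamilton theorem, $Q_c(S)$ annihilates the sequence $g(x^{(i)})$ for every $g\in\mathcal W$. Both components of $s_{i+1}-B_ms_i$ are such sequences. Thus $w=Q_c(S)s$ satisfies

$$
w_{i+1}=B_mw_i .
$$

The vector $w_0(c)$ is entire in $c$ and real for real $c$. Define

$$
W_m(c)=\det\big[w_0(c),\,B_mw_0(c)\big].
$$

If $D=0$, Eq. (12) gives $s_i=e^{i\sigma_mT}X_m^0(t_0+iT)=o(e^{i\sigma_mT})$. The same estimate holds for $w_i=B_m^iw_0$. Hence $w_0$ is a multiple of the decaying eigenvector of $B_m$, and $W_m(c)=0$.

Suppose now that $W_m\equiv0$. By Lemma 1, the real matrix $B_m$ has no real eigenvector for $c$ in some interval. On that interval, $W_m=0$ forces $w_0=0$. Analyticity then gives $w_0(0)=0$. We show that this is false.

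At $c=0$, Eq. (10) says that $\sum_{j=1}^m\mu^j\xi_j$ solves the single-oscillator equation modulo $\mu^{m+1}$. Let $H(x_1,\dots,x_m)$ be the coefficient of $\mu^m$ in $\phi(t_0,\sum_j\mu^jx_j)$. The defining properties of $\phi$ give

$$
H\circ\mathcal T_0=\rho_0H,\qquad H-\phi_1(t_0,x_m)\in\mathcal W,\qquad H(x^{(0)})=\phi_m(t_0,\alpha,\beta).
$$

Applying $Q_0(S)$ to the sequence $H(x^{(i)})$ yields

$$
\phi_1\big(t_0,w_0(0)\big)=Q_0(\rho_0)\,\phi_m(t_0,\alpha,\beta).\tag{17}
$$

Order the monomials of $\mathcal W$ by their ordinary degree, which is at least two. Composition with $\mathcal T_0$ is then block triangular, and its diagonal blocks are induced by $B(0)$. Every root of $Q_0$ is therefore a product of at least two multipliers of $B(0)$. Its modulus is at most $|\rho_0|^2<|\rho_0|$. The right-hand side of Eq. (17) is nonzero, which is the required contradiction. ∎

By Lemma 1, harmonic $m$ is unstable only in a bounded range of $c$, where $W_m$ has finitely many zeros. Excluding these zeros for $m=1,\dots,M$, together with the couplings of Lemma 2, completes the proof of Theorem 1.

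### E. Escape, wavelength, and final states

Throughout this subsection, the kick is generic and $c$ is not exceptional.

**Which kicks destroy synchrony.** The harmonics of $k_p$ are exactly the multiples of $\gcd(k_p,N)$. Thus:

*A small kick escapes if and only if some unstable wavenumber is a multiple of $\gcd(k_p,N)$.*

For prime $N$, every $k_p$ escapes as soon as any mode is unstable. More generally, if the unstable angles contain an interval of length $\Delta\vartheta$, every kick with $N'>2\pi/\Delta\vartheta$ escapes.

A large $N$ alone is not sufficient. Suppose that $\sigma$ has an instability window, and take $4c$ above all such windows. Every sufficiently large ring then has unstable modes. Nevertheless, for even $N$, small kicks with $k_p=N/2$ decay, because $\Gamma=\sigma(4c)<0$.

**Which wavelength appears.** Even an unstable kicked mode loses if $\sigma_j>j\sigma_1$ for some $j$. The fastest harmonic can also lose.

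To see the latter, take $k_p=1$, and let $N\to\infty$ after $\varepsilon\to0$. Only countably many couplings are exceptional for some $N$. Suppose that $\hat\sigma(\vartheta)=\sigma(4c\sin^2(\vartheta/2))$ is positive somewhere. By continuity and $\hat\sigma(0)<0$,

$$
\frac{N\Gamma}{2\pi}\longrightarrow\max_{0<\vartheta\le\pi}\frac{\hat\sigma(\vartheta)}{\vartheta},
$$

and every limit point of the selected angles maximizes this ratio.

The function $\hat\sigma$ is smooth where it is positive and is even about $\pi$. Hence $\hat\sigma'=0$ at any fastest-growing angle, and the ratio has negative derivative there. At larger angles, the ratio is smaller still. The limiting selected wavelength is therefore *strictly longer* than every fastest-growing wavelength.

**Final states.** Uniqueness of pure patterns gives $U^A(t+T)=U^{\rho A}(t)$. Suppose that all $U^A$ with $A$ between $D$ and $\rho^2D$ converge to one periodic orbit that is asymptotically stable within $\mathcal V$. Then every sufficiently small kick converges to that orbit, up to a time shift by a multiple of $T$.

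Indeed, write $D\varepsilon^m=A\rho^{-2i}$ with $A$ in this interval and $i$ an integer. Then $2iT=\tau_\varepsilon+O(1)$. By Eq. (9), the state at time $2iT$ is within $O(\varepsilon^\nu)$ of $U^A(0)$. These points form a compact subset of the open basin of attraction, which proves the claim.

**The ring of 15 oscillators.** Reference [4] reports that only $k=\pm5$ is unstable for the $1T$ state with $N=15$, $b=0.5$, $\gamma=0.2$, $\omega_0=1$, $f=13.3$, and $c=1.5$. Let $\sigma_*$ be the growth rate of this mode. Given that input, and provided that this coupling is not exceptional, Theorem 1 gives the following.

| $k_p$ | Outcome | Seed of mode 5 | Leading escape time |
|---|---|---|---|
| $3,6$ | recovery | none | no escape |
| $5$ | spatial period 3 | order $\varepsilon$ | $\sigma_*^{-1}\ln(1/\varepsilon)$ |
| $1,2,4,7$ | spatial period 3 | order $\varepsilon^5$ | $5\sigma_*^{-1}\ln(1/\varepsilon)$ |

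All escaping kicks follow the same family $U^A$, which lies in the span of $1$ and $\cos(2\pi n/3)$. The ring therefore splits into synchronized groups of five and ten oscillators. This agrees with the simulations reported in Ref. [4] for $k_p=1,3,5$. The other wavenumbers and the factor of five in the escape time are predictions.

## IV. Discussion

A single-mode perturbation supplies its $j$th harmonic at order $\varepsilon^j$, so that harmonic needs a time $(j/\sigma_j)\ln(1/\varepsilon)$ to become visible. Theorem 1 shows that comparing these times gives the correct selection law, and that the winner is followed into the nonlinear regime. Coexisting $1T$ and $2T$ states obey the same law, each with its own function $\sigma(\lambda)$. They can therefore select different patterns from an identical kick.

The pure patterns are an instance of invariant manifolds associated with nonresonant spectral subspaces [14]. The new ingredients are Theorem 2 and Lemma 3, which show that a single-mode kick actually reaches such a trajectory. The proofs use the coupling eigenvalues only through $\ell_0=0$ and $\ell_j>0$. They apply unchanged to plane-wave kicks on finite periodic lattices of any dimension with connected, symmetric, translation-invariant diffusive coupling.

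Some exceptional cases are unavoidable. The amplitude $D$ is a real homogeneous polynomial of degree $m$ in $(\alpha,\beta)$, so for odd $m$ it vanishes along some direction at each coupling. We have not located the exceptional couplings, and our constants are not uniform in $N$. The law concerns an exact single-mode kick, and noise can compete with a seed as small as $\varepsilon^m$. Finally, the theorem reduces the question of the ultimate attractor to the fate of the pure patterns, but does not determine that fate. Whether a pure pattern can lead to a double-period breather [15] remains open.
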